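\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mubif}{\mu_{\mathrm{bif}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Supp}{Supp}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Fixed Rays and the Bifurcation Measure]{Fixed Rays and the Support of
the Bifurcation Measure of Cubic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inou and Mukherjee found an interval of parabolic-repelling cubic polynomials
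that have two active critical points and lie outside the support of the
bifurcation measure. We give a short proof of their theorem which uses neither
parabolic implosion, nor Fatou coordinates, nor quasi-conformal deformations.
It also provides an explicit example, namely $z+\frac43z^2+z^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec_intro}

Cubic polynomials with marked critical points are parametrized, up to affine
conjugacy and finite ambiguity, by $\C^2$. The \emph{connectedness locus}
$\cC$ consists of the maps $g$ whose filled Julia set $K(g)$ is connected, or
equivalently contains both critical points. Its complement is the \emph{escape
locus}. A marked critical point $c$ is \emph{active} at a parameter if the
functions $g\mapsto g^{\circ n}(c(g))$ fail to form a normal family on every
neighborhood of that parameter. The parameters where both critical points are
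active form the \emph{bi-activity locus} $\cC^*$.

The \emph{bifurcation measure} $\mubif$ of Bassanelli and Berteloot \cite{BB}
is, up to normalization, the square of DeMarco's bifurcation current
\cite{DeM}. By a theorem of Dujardin and Favre \cite{DF}, its support is the
closure of the set of Misiurewicz parameters, and it is contained in $\cC^*$.
Misiurewicz maps belong to $\cC$, and all their cycles in $\C$ are repelling.

To see that $\Supp(\mubif)$ is smaller than $\cC^*$, one looks at the maps
$$f_a(z)=z+az^2+z^3,\qquad a\neq0.$$
The r\'esidu it\'eratif of $f_a$ at the origin is $1-1/a^2$. The map is called
\emph{parabolic-attracting} or \emph{parabolic-repelling} according as this
number has negative or positive real part. In the first case all nearby maps
keep a non-repelling fixed point, and this gives Douady's example of a point
of $\cC^*\setminus\Supp(\mubif)$ \cite[Example~6.13]{DF}. In the second case
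there is no such local obstruction. Nevertheless, Inou and Mukherjee
\cite[Theorem~1]{IM} proved the following result, to which we add only the
location of the interval.

\begin{theorem}[Inou--Mukherjee]\label{main_thm}
There is an open interval $I\subset(1,\sqrt3)$, containing $4/3$, such that
for each $a\in I$ the map $f_a$ is parabolic-repelling and belongs to
$\cC^*\setminus\Supp(\mubif)$. Moreover, every cubic polynomial close enough
to $f_a$ lies in the escape locus or has an attracting or parabolic fixed
point.
\end{theorem}

In contrast, Astorg, Cheraghi and Ch\'eritat \cite{ACC} have since shown that
a cubic polynomial with a fixed Siegel disk that captures a critical orbit
always belongs to $\Supp(\mubif)$.

The proof in \cite{IM}, which is the only earlier one we know of, rests on
parabolic implosion. There, the arc $0<a<\sqrt3$ is reparametrized by the
critical Ecalle height through a quasi-conformal deformation, and the critical
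orbits of a perturbed map are followed between the two bifurcating fixed
points by means of persistent Fatou coordinates, horn maps and the lifted
phase.

We ask instead where the two fixed external rays of the perturbed map land.
Suppose that a map in $\cC$ close to $f_{4/3}$ has no attracting or parabolic
fixed point. The index formula shows that its two fixed points near $0$ cannot
receive a fixed ray. So both rays land at the third fixed point, and each of
them occupies a wide spiral sector in the linearizing coordinate there. But
the critical points leave no room for two such sectors. The third fixed point
stays repelling in the limit, so this last claim need only be checked for the
single map $f_{4/3}$, which we do by hand. The only perturbation result needed
is the continuity of the linearizing map of a repelling fixed point.

Several ingredients come from earlier work. From \cite{IM} we take the real
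family $f_a$, and the idea of playing the two critical points against a round
sub-annulus of an annulus of modulus $\pi/\ln3$ coming from the basin of
infinity; there this is done in an Ecalle cylinder, with the help of
\cite{BDH}. Part (a) of Proposition~\ref{gaps} is a case of the
Pommerenke--Levin--Yoccoz inequality \cite{Po,Le,Hu}, and we give its usual
proof. Lemma~\ref{index} is standard; for the relation between the r\'esidu
it\'eratif, nearby multipliers and this inequality, see Buff \cite{Bu} and
Buff--Epstein \cite{BE}. Goldberg and Milnor \cite[Appendix~B]{GM} observed
that the landing point of a fixed ray can jump when a parabolic map is
perturbed, and Petersen and Zakeri \cite{PZ} have studied such jumps without
using implosion. The second half of our argument rules out this jump near
$f_{4/3}$.

Section~\ref{slice} contains three elementary lemmas on the maps $f_a$. In
Section~\ref{rays}, we measure the room taken up by fixed rays at a repelling
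fixed point. Section~\ref{proof_main_thm} puts these together.

\section{The Slice $\mathrm{Per}_1(1)$}\label{slice}

The maps $f_a$, $a\in\C$, form the slice $\mathrm{Per}_1(1)$ of cubic
polynomials having a fixed point of multiplier $1$. Since our statements are
invariant under affine conjugacy, we take all perturbations to be monic
cubics, with the topology given by the coefficients. Fixed points and critical
points are always finite. We write $\Log$ for the principal logarithm and
$D(x,r)$ for an open disk.

For $a\neq0$, the map $f_a$ has a double fixed point at $0$ and a simple one at
$-a$, with multiplier $1+a^2$. For $0<a<\sqrt3$, its critical points are
distinct and complex conjugate. The first lemma is also proved in
\cite[\S2]{IM}, by a related normality argument.

\begin{lemma}\label{active}
If $0<a<\sqrt3$, then $f_a\in\cC^*$.
\end{lemma}

\begin{proof}
Let $g_t(z)=z+z(z+t)(z+a)$, so that $g_0=f_a$. For $t$ near $0$, the critical
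points $c_\pm(t)$ are holomorphic in $t$, and they are complex conjugate when
$t$ is real. The fixed points $0$ and $-t$ have multipliers $1+at$ and
$1-t(a-t)$. Thus the first is attracting for small $t<0$, and the second for
small $t>0$. An attracting fixed point attracts a critical point
\cite[Theorem~8.6]{Mi}, and here it attracts both, by symmetry. So a locally
uniform limit of a subsequence of $t\mapsto g_t^{\circ n}(c_\pm(t))$ on a
small disk around $0$ would equal $0$ for $t<0$ and $-t$ for $t>0$. The
identity theorem forbids this.
\end{proof}

\begin{lemma}\label{index}
Let $a\neq0$, and let $g\to f_a$ through maps with three distinct fixed
points. The multipliers $\lambda_1,\lambda_2$ of the two fixed points that
tend to $0$ satisfy
$$\frac1{\Log\lambda_1}+\frac1{\Log\lambda_2}\longrightarrow1-\frac1{a^2}.$$
\end{lemma}

\begin{proof}
Let $\lambda_3\to1+a^2$ be the remaining multiplier. The residues of
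$1/(g(z)-z)$ add up to zero, so $\sum_{j=1}^3 1/(\lambda_j-1)=0$. For $j=1,2$
we have $\lambda_j\to1$, and hence
$1/\Log\lambda_j=1/(\lambda_j-1)+1/2+o(1)$.
\end{proof}

Let $p$ be a repelling fixed point of a polynomial $g$, with multiplier
$\lambda$. By the theorem of Koenigs and Poincar\'e \cite[\S8]{Mi}, there is a
unique entire function $P$, the \emph{linearizing map}, such that
$$P(0)=p,\qquad P'(0)=1,\qquad P(\lambda\zeta)=g(P(\zeta)).$$
It depends continuously on $(g,p)$, uniformly on compact sets. We denote by
$\kappa$ the local inverse of $P$ with $\kappa(p)=0$. It satisfies
$\kappa\circ g=\lambda\kappa$ near $p$.

\begin{lemma}[Position of the Critical Points]\label{angle}
Let $P$ be the linearizing map of $f_{4/3}$ at $p=-4/3$. There is
$\zeta_0\neq0$ with $0.7<\arg\zeta_0<1.1$ such that $P(\zeta_0)$ and
$P(\overline{\zeta_0})$ are the two critical points of $f_{4/3}$.
\end{lemma}

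\begin{proof}
In the coordinate $y=3(z-p)$, the map becomes $G/9$, where
$$G(y)=y^3-8y^2+25y.$$
The multiplier at $y=0$ is $\lambda=25/9$, and $y_0=(8+i\sqrt{11})/3$ is a
critical point. We construct a backward orbit $G(y_{n})=9y_{n-1}$ tending to
$0$, and keep track of its argument.

For the first two steps, put $\xi_1=1.1+i$ and $\xi_2=0.38+0.47i$. We have the
exact values
\begin{align*}
G(\xi_1)&=23.851+10.03i, & G'(\xi_1)&=8.03-9.4i,\\
G(\xi_2)&=9.915046+8.992181i, & G'(\xi_2)&=18.6905-6.4484i.
\end{align*}
In the expansion $G(\xi_j+h)-G(\xi_j)=G'(\xi_j)h+(3\xi_j-8)h^2+h^3$ with
$|h|=0.02$, the linear term has modulus greater than $0.24$, and the rest has
modulus less than $0.01$. By Rouch\'e's theorem, $G(D(\xi_j,0.02))$ contains
$D(G(\xi_j),0.2)$. As $9y_0=24+i\sqrt{99}$ lies in $D(G(\xi_1),0.2)$, we can
choose $y_1\in D(\xi_1,0.02)$. Then
$$|9y_1-G(\xi_2)|<0.18+|9\xi_1-G(\xi_2)|<0.2,$$
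so we can choose $y_2\in D(\xi_2,0.02)$. Since $|\xi_2|=0.604\ldots$ and
$\arg\xi_2=0.890\ldots$, we obtain
$$|y_2|<5/8,\qquad |\arg y_2-0.89|<0.04.$$

For the remaining steps, write $G(y)/9=\lambda y\,u(y)$ with
$u(y)=1+y(y-8)/25$. If $|y|\le1/4$, then $|u(y)-1|\le0.33|y|$, and therefore
$$|G(y)/9|\ge\tfrac52|y|,\qquad
|\arg u(y)|\le\arcsin(0.33|y|)\le\tfrac13|y|.$$
By Rouché's theorem again, the image of $D(0,1/4)$ under $G/9$ contains
$D(0,5/8)$. So the backward orbit continues with
$|y_n|\le\frac14(\frac25)^{n-3}$ for $n\ge3$. The numbers
$$\tfrac13\lambda^ny_n=\tfrac13\lambda^2y_2\prod_{k=3}^n u(y_k)^{-1}$$
then converge to some $\zeta_0\neq0$, and
$|\arg\zeta_0-\arg y_2|\le\frac13\sum_{k\ge3}|y_k|\le\frac5{36}<0.14$. Hence
$0.7<\arg\zeta_0<1.1$.

Finally, for large $n$ the map $P$ sends $\lambda^n\kappa(p+y_n/3)$ to the
critical point $p+y_0/3$, and $\lambda^n\kappa(p+y_n/3)\to\zeta_0$ because
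$\kappa'(p)=1$. So $P(\zeta_0)$ is this critical point. By real symmetry,
$P(\overline{\zeta_0})$ is the other one.
\end{proof}

\section{Fixed Rays at Repelling Points}\label{rays}

We set
$$m=\frac{\pi}{\ln3}=2.8596\ldots,\qquad S=\{s\in\C:|\im s|<m/2\}.$$
The map $s\mapsto3^s$ is a conformal isomorphism from $S$ onto the right
half-plane.

We will use Teichm\"uller's classical estimate \cite[Chapter~4]{Ah}: if an
annulus $A\subset\widehat\C$ separates $\{0,z_1\}$ from $\{z_2,\infty\}$,
where $z_1,z_2\in\C\setminus\{0\}$, then
$$e^{2\pi\operatorname{mod}A}\le16\,(1+|z_2/z_1|).$$
Here the modulus of $\{1<|z|<R\}$ is $\frac1{2\pi}\ln R$.

\begin{lemma}\label{strip}
If $\chi:S\to\C$ is univalent and $\chi(s+1)=\chi(s)+1$, then $\chi(S)$
contains a horizontal strip of height $2.4$.
\end{lemma}

\begin{proof}
The image $A$ of $e^{2\pi i\chi}$ is isomorphic to $S/\Z$. It is thus an
annulus of modulus $m$, and it separates $0$ from $\infty$. Choose $z_1$ of
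largest absolute value in the component of $\widehat\C\setminus A$ containing
$0$, and $z_2$ of smallest absolute value in the other component. Neither
component is a point, as $m$ is finite. Since
$m>2.4+\frac{\ln17}{2\pi}=2.8509\ldots$, Teichm\"uller's estimate gives
$|z_2/z_1|>\frac{17}{16}e^{4.8\pi}-1>e^{4.8\pi}$. So the round annulus
$\{|z_1|<|z|<|z_2|\}\subset A$ has modulus greater than $2.4$, and it lifts to
a horizontal strip in $\chi(S)$.
\end{proof}

Now let $g$ be a monic cubic with $K(g)$ connected. The inverse of the
B\"ottcher coordinate is a conformal isomorphism
$\Psi:\C\setminus\overline\D\to\C\setminus K(g)$ with $\Psi(w^3)=g(\Psi(w))$.
The two \emph{fixed rays} are the curves $t\mapsto\Psi(\sigma e^t)$, $t>0$,
where $\sigma=\pm1$. As $t\to0$, each of them converges to (\emph{lands} at) a
fixed point, which is repelling or parabolic \cite[Theorem~18.10]{Mi}.

Let $p$ be a repelling fixed point of $g$, with multiplier $\lambda$ and
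linearizing map $P$, and put $M=2\pi\re(1/\Log\lambda)>0$. We define the
\emph{height} of a point $\zeta\neq0$ to be
$$\im\left(\frac{\log\zeta}{\Log\lambda}\right)\in\R/M\Z,$$
which is independent of the choice of $\log\zeta$. A \emph{gap} is an open arc
of length $2.4$ in the circle $\R/M\Z$ that does not contain the height of any
non-zero point of $P^{-1}(K(g))$.

\begin{proposition}\label{gaps}
Suppose that $N\in\{1,2\}$ of the fixed rays land at the repelling fixed point
$p$. Then
\begin{itemize}
\item[(a)] $M\ge Nm$, and
\item[(b)] the circle $\R/M\Z$ contains $N$ disjoint gaps.
\end{itemize}
\end{proposition}

\begin{proof}
We first lift the rays to the linearizing plane. For each sign $\sigma$ whose
ray lands at $p$, define $\Phi_\sigma(s)=\Psi(\sigma\exp3^s)$ on $S$, so that
$\Phi_\sigma(s+1)=g(\Phi_\sigma(s))$. The functions $\Phi_\sigma(s-n)$,
$n\ge0$, are locally uniformly bounded and tend to $p$ for real $s$. By
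Vitali's theorem, they tend to $p$ locally uniformly on $S$. Hence the formula
$$\phi_\sigma(s)=\lambda^n\kappa(\Phi_\sigma(s-n))\qquad(n\text{ large})$$
defines a holomorphic function on $S$, with
$\phi_\sigma(s+1)=\lambda\phi_\sigma(s)$ and $P\circ\phi_\sigma=\Phi_\sigma$.
In particular $\phi_\sigma(S)$ avoids $P^{-1}(K(g))$, which contains $0$.

Suppose that $\phi_\sigma(s)=\phi_{\sigma'}(s')$. Dividing by $\lambda^n$ and
applying $\Psi^{-1}\circ P$, we get $\sigma\exp3^{s-n}=\sigma'\exp3^{s'-n}$
for all $n$. For large $n$ this forces $\sigma=\sigma'$ and $s=s'$. So the
maps $\phi_\sigma$ are univalent, and their images are disjoint.

Choose a branch of $\log\phi_\sigma$ on $S$. The difference
$\log\phi_\sigma(s+1)-\log\phi_\sigma(s)$ is a constant $L_\sigma$ with
$e^{L_\sigma}=\lambda$. The map $\chi_\sigma=(\log\phi_\sigma)/L_\sigma$ is
univalent and satisfies $\chi_\sigma(s+1)=\chi_\sigma(s)+1$.

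(a) Let $Q=\{s\in S:0<\re s<1\}$. As $\phi_\sigma$ is injective, $\chi_\sigma$
embeds $Q$ in the torus $\C/(\Z+\frac{2\pi i}{L_\sigma}\Z)$, whose area is
$2\pi\re(1/L_\sigma)$. Each horizontal segment across $Q$ is sent to a curve
of length at least $1$. By the Cauchy--Schwarz inequality, the image of $Q$
has area $\iint_Q|\chi_\sigma'|^2\ge m$. It follows that
$|L_\sigma|\le2\pi/m<\pi$, and so $L_\sigma=\Log\lambda$. The torus is
therefore independent of $\sigma$ and has area $M$. The $N$ images of $Q$ in
it are disjoint, because the sets $\phi_\sigma(S)$ are disjoint and invariant
under multiplication by $\lambda^{\pm1}$. Thus $M\ge Nm$.

(b) By Lemma~\ref{strip}, the set $\chi_\sigma(S)$ contains a horizontal strip
of height $2.4<M$. So there is an open arc $J_\sigma\subset\R/M\Z$ of length
$2.4$ such that every point with height in $J_\sigma$ belongs to
$\phi_\sigma(S)$. Since the sets $\phi_\sigma(S)$ avoid $P^{-1}(K(g))$ and
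each other, the arcs $J_\sigma$ are disjoint gaps.
\end{proof}

\section{Proof of Theorem~\ref{main_thm}}\label{proof_main_thm}

\begin{proposition}\label{neighborhood}
The map $f_{4/3}$ has an open neighborhood $U$ such that every $g\in U\cap\cC$
has an attracting or parabolic fixed point.
\end{proposition}

\begin{proof}
Otherwise, there is a sequence of maps $g\to f_{4/3}$ in $\cC$ with no
attracting or parabolic fixed point. Each has three distinct fixed points
$p_1,p_2\to0$ and $p_3\to-4/3$, whose multipliers satisfy $|\lambda_j|\ge1$,
and its fixed rays land at repelling fixed points. In what follows, $g$ is far
enough along the sequence.

The numbers $2\pi\re(1/\Log\lambda_j)$, $j=1,2$, are non-negative. By
Lemma~\ref{index}, their sum tends to
$$2\pi\left(1-\tfrac9{16}\right)=2.748\ldots<m.$$
So each of them is less than $m$, and by Proposition~\ref{gaps}(a) no fixed
ray lands at $p_1$ or $p_2$. Hence both fixed rays land at $p_3$. By
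Proposition~\ref{gaps}(b), the circle of heights at $p_3$ contains two
disjoint gaps.

The linearizing map $P_g$ at $p_3$ converges to the map $P$ of
Lemma~\ref{angle}. By Hurwitz's theorem, there are points
$\zeta_+\to\zeta_0$ and $\zeta_-\to\overline{\zeta_0}$ that $P_g$ sends to the
critical points of $g$. The critical points lie in $K(g)$, so no gap contains
the height of $\zeta_+$ or of $\zeta_-$. Put
$\theta=\arg\zeta_0\in(0.7,1.1)$, and note that
$\Log\lambda_3\to\ln(25/9)>1.02$. The heights of $\zeta_\pm$ cut the circle
into two arcs, whose lengths tend to
$$\frac{2\theta}{\ln(25/9)}<\frac{2.2}{1.02}<2.4
\qquad\text{and}\qquad
\frac{2\pi-2\theta}{\ln(25/9)}<\frac{2\pi-1.4}{1.02}<4.8.$$
The first arc is too short for one gap, and the second is too short for two.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Choose an open interval $I\subset(1,\sqrt3)$ around $4/3$ such that $f_a\in U$
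for all $a\in I$. For such $a$, the map $f_a$ is parabolic-repelling since
$1-1/a^2>0$, and it lies in $\cC^*$ by Lemma~\ref{active}. As $U$ is a
neighborhood of $f_a$, Proposition~\ref{neighborhood} gives the assertion on
perturbations. In particular, $U$ contains no Misiurewicz map, and so
$f_a\notin\Supp(\mubif)$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The Pommerenke--Levin--Yoccoz inequality alone just fails to prove the
theorem. For real $a$, it keeps the fixed rays away from $p_1$ and $p_2$ when
$1-1/a^2<1/(2\ln3)$, that is, when $a^2<1.835\ldots$ It prevents both rays
from landing at $p_3$ when $1+a^2>3$. These two ranges are disjoint, which is
why the critical points have to be taken into account.

\item The interval constructed in \cite{IM} is specified by critical Ecalle
heights rather than by values of $a$, and we do not claim that it coincides
with ours. That interval is also shown in \cite[\S4]{IM} to lie on the
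boundary of the shift locus, in order to see that its maps are
parabolic-repelling. Here that step is unnecessary, since $4/3>1$.
\end{enumerate}
\end{remark}

\end{document}
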